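\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\alt}{\tilde{\alpha}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\Qed}{\hfill\rule{1ex}{1ex}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Characteristic Polynomials and Vertices of Alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cW$ be a Weyl arrangement and let $t$ be a positive integer prime to
the coefficients of the highest root. Blass and Sagan showed that
$\chi(\cW,t)$ is, up to a constant factor, the number of coweights inside
the fundamental alcove dilated by $t$. We give a short proof which works
directly with the given $t$. It needs no classification, finite fields,
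quasi-polynomials or interpolation. The main step is to subtract from a
coweight a vertex of its alcove and rescale. This yields, for every Weyl
group, a substitute for the cube of lattice points that Blass and Sagan
used in type $B$, so their theorem on embedded subspace arrangements
extends to all types as well.
\end{abstract}

\section{Introduction and Background}

Let $\cA$ be an {\it arrangement}, that is, a finite collection of proper
linear subspaces of $\R^n$, and denote its union by $\bigcup\cA$. The
intersections of members of $\cA$ form a poset $L(\cA)$ under reverse
inclusion, with least element $\R^n$. The {\it M\"obius function} $\mu$ of
this poset is determined by
\begin{equation}\label{mu}
\sum_{X\le Y}\mu(X)=
\begin{cases}1&\text{if $Y=\R^n$,}\\ 0&\text{otherwise,}\end{cases}
\end{equation}
and the {\it characteristic polynomial} is
$$
\chi(\cA,t)=\sum_{X\in L(\cA)}\mu(X)\,t^{\dim X}.
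$$

Our arrangements come from a crystallographic root system $\Phi$ spanning
$\R^n$; see Humphreys~\cite{hum} for the basic notions. Write $W$ for the
Weyl group and $\cW$ for the arrangement of hyperplanes $\al^\perp$,
$\al\in\Phi$. The group $W$ permutes the chambers of $\cW$ simply
transitively. The {\it coweight lattice}
$$
\La=\{x\in\R^n : (\al,x)\in\Z \text{ for all }\al\in\Phi\}
$$
is $W$-invariant and contains the coroots $\al^\vee=2\al/(\al,\al)$. It has
a basis $\omega_1,\dots,\omega_n$ dual to the simple roots
$\sigma_1,\dots,\sigma_n$.

An irreducible $\Phi$ has a {\it highest root} $\alt=\sum c_i\sigma_i$, and
each positive root is $\sum a_i\sigma_i$ for integers $0\le a_i\le c_i$. As
in~\cite{bs}, the {\it index of connection} is taken to be
\begin{equation}\label{f}
f=\frac{|W|}{n!\,c_1\cdots c_n}.
\end{equation}
For reducible $\Phi$, the $c_i$ are collected from all the components and
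$f$ is the product of their indices. Finally, put
$$
P_t(\Phi)=\{x\in\La : (\al,x)<t\text{ for all }\al\in\Phi\}.
$$

Our goal is the theorem of Blass and Sagan~\cite[Theorem 4.1]{bs} that
$P_t(\Phi)\setminus\bigcup\cW$ has $f\cdot\chi(\cW,t)$ points whenever the
positive integer $t$ is prime to all the $c_i$. They checked this one type
at a time. The simplest earlier proof known to us is that of
Athanasiadis~\cite{ath}, which treats large primes by the finite field
method and relies on quasi-polynomiality for the other values of $t$. We
replace both of those stages by the single formula~(\ref{lift}) below. The
proof assumes only the facts recalled in this section. A closer comparison
with earlier work is made at the end of Section~\ref{weyl}.

\section{Arrangements Embedded in $\cW$}

Fix a positive integer $t$. By a {\it class} we mean a coset of $t\La$ in
$\La$. For each root $\al$, the residue of $(\al,x)$ modulo $t$ depends
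only on the class of $x$. Call $R\subseteq\La$ a {\it $t$-cube} if it has
exactly one point in each class and
\begin{equation}\label{cube}
t\mid(\al,y)\quad\Longrightarrow\quad(\al,y)=0
\qquad\text{for all $y\in R$ and $\al\in\Phi$.}
\end{equation}

\begin{thm}\label{count}
If $R$ is a $t$-cube and $\cA\subseteq L(\cW)$ is an arrangement, then
$$
\chi(\cA,t)=\Bigl|R\setminus\bigcup\cA\Bigr|.
$$
\end{thm}

An example will explain the name. In type $B_n$ the roots are $\pm e_i$ and
$\pm e_i\pm e_j$, and $\La=\Z^n$. Let $t=2s+1$ and $R=\{-s,\dots,s\}^n$.
Then $|(\al,y)|\le 2s<t$ on $R$, so $R$ is a $t$-cube. In this case
Theorem~\ref{count} is the other main result of Blass and
Sagan~\cite[Theorem 2.1]{bs}.

\medskip
\noindent{\bf Proof of Theorem \ref{count}.}
Any $X\in L(\cW)$ is cut out by roots, which are integral linear forms on
$\La$. So $\La\cap X$ is a lattice of rank $\dim X$. Since
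$t\La\cap X=t(\La\cap X)$, the subspace $X$ meets exactly $t^{\dim X}$
classes. If $y\in R$ belongs to one of them, then $t\mid(\al,y)$ for every
root $\al$ orthogonal to $X$, and (\ref{cube}) gives $y\in X$. Hence
$|R\cap X|=t^{\dim X}$ and
$$
\chi(\cA,t)=\sum_{X\in L(\cA)}\mu(X)\,|R\cap X|
=\sum_{y\in R}\ \sum_{X\le X_y}\mu(X),
$$
where $X_y$ is the intersection of the members of $\cA$ containing $y$. By
(\ref{mu}), the inner sum is $1$ if there are no such members and $0$
otherwise.\Qed

This use of the M\"obius function is the one made by Blass and Sagan in
type $B$, and earlier by Crapo and Rota~\cite{cr} over finite fields. What
has to be supplied for other types is the set $R$.

\section{Alcoves and Cubes}

In this section $\Phi$ is irreducible. Call the hyperplanes $(\al,x)=kt$,
where $\al\in\Phi$ and $k\in\Z$, {\it mirrors}. The components of their
complement are the {\it alcoves}. The mirrors form a locally finite family,
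so the closures of the alcoves cover $\R^n$. Consider the open simplex
$$
A=\{x\in\R^n : (\sigma_i,x)>0\text{ for all $i$, and }(\alt,x)<t\},
$$
whose vertices are $0$ and the points $t\omega_i/c_i$. Its facets lie in
mirrors, and on $A$ every positive root takes values strictly between $0$
and $t$. Thus $A$ is an alcove. The next lemma is
standard~\cite[\S4.3]{hum}; we include the usual proof.

\begin{lem}\label{alcove}
Every alcove has the form $wA+tz$ with $w\in W$ and $z\in\La$.
\end{lem}

\pf
The maps $x\mapsto wx+tz$ form a group $G$ of isometries permuting the
mirrors. It contains the reflection $x\mapsto s_\al x+kt\al^\vee$ in each
mirror, where $s_\al\in W$ is the reflection in $\al^\perp$. Take $a\in A$
and a point $b$ of an alcove $B$. The orbit $Gb$ is a finite union of
translates of $t\La$, so it has a point $gb$ nearest to $a$. No mirror
separates $gb$ from $a$, since reflecting in it would bring $gb$ nearer.
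Hence $B=g^{-1}A$.\Qed

We come to the only step which uses the hypothesis on $t$.

\begin{lem}\label{exist}
If $t$ is prime to all the $c_i$, then a $t$-cube exists.
\end{lem}

\pf
Given $x\in\La$, we must find a point $y$ of its class
satisfying~(\ref{cube}). Write $x$ as a convex combination of the vertices
of an alcove, and let $v$ be a vertex with positive coefficient. A mirror
through $x$ has all these vertices weakly on one side, so it must pass
through $v$. In other words,
\begin{equation}\label{vertex}
t\mid(\al,x)\quad\Longrightarrow\quad(\al,x-v)=0.
\end{equation}
Choose a multiple $m$ of $c_1\cdots c_n$ with $m\equiv1\pmod t$, and set
\begin{equation}\label{lift}
y=m(x-v).
\end{equation}
By Lemma~\ref{alcove}, $v$ has the form $tz$ or $t(w\omega_i/c_i+z)$, so
$mv\in t\La$. Also $mx\in x+t\La$. Thus $y$ is in the class of $x$, and
(\ref{cube}) follows from (\ref{vertex}).\Qed

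To illustrate, take type $G_2$ with $t=7$, and write $(a,b)$ for
$a\omega_1+b\omega_2$. The positive roots are the forms
$$
a,\quad b,\quad a+b,\quad 2a+b,\quad 3a+b,\quad 3a+2b.
$$
At $x=(1,2)$ their values are $1,2,3,4,5,7$, so $x$ violates~(\ref{cube}).
It lies inside the edge of $A$ from $(7/3,0)$ to $v=(0,7/2)$. With $m=-6$
we get $y=(-6,9)$, where the values are $-6,9,3,-3,-9,0$. The residues
modulo $7$ are unchanged, and the multiple of $7$ has become $0$.

The hypothesis of Lemma~\ref{exist} is also necessary. Suppose that $d>1$
divides both $t$ and $c_i$. On the nonzero class of $(t/d)\omega_i$, the
$n$ independent roots $\alt$ and $\sigma_j$, $j\ne i$, take values divisible
by $t$. A point of this class satisfying (\ref{cube}) would therefore be
$0$, which is impossible.

The arithmetic behind Lemma~\ref{exist} is classical in another form: a
prime which occurs as torsion in the root lattice modulo the span of some
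roots must divide one of the $c_i$. See Springer and
Steinberg~\cite[I.4]{ss}. The related device of reading off the roots that
vanish at a point of a torus from the extended Dynkin diagram is used by
Sommers~\cite{som} and Moci~\cite{moc}. We have not seen the explicit
representative~(\ref{lift}) elsewhere, and it lets us do without these
results.

\section{Weyl Hyperplane Arrangements}\label{weyl}

It remains to take $\cA=\cW$ and count alcoves.

\begin{thm}[Blass and Sagan]\label{main}
Let $\Phi$ be a crystallographic root system with Weyl arrangement $\cW$.
For every positive integer $t$ prime to all the $c_i$,
$$
\chi(\cW,t)=\frac1f\,\Bigl|P_t(\Phi)\setminus\bigcup\cW\Bigr|.
$$
\end{thm}

\pf
Both $L(\cW)$ and $P_t(\Phi)\setminus\bigcup\cW$ are Cartesian products over
the components of $\Phi$. So both sides are multiplicative, and we may take
$\Phi$ irreducible. Put $\psi(t)=|A\cap\La|$. By Lemma~\ref{alcove}, every
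alcove has the same volume as $A$ and contains $\psi(t)$ points of $\La$.

Let $R$ be a $t$-cube, as provided by Lemma~\ref{exist}. By (\ref{cube}), a
point of $R$ avoids $\bigcup\cW$ exactly when its class avoids all the
mirrors. So Theorem~\ref{count} says that $\chi(\cW,t)$ is the number of
classes avoiding the mirrors. Each such class has exactly one point in the
box
$$
\Pi=\{x\in\R^n : 0<(\sigma_i,x)<t\text{ for all }i\}.
$$
Since $\Pi$ is bounded by mirrors, removing the mirrors from it leaves a
union of alcoves. In the coordinates $(\sigma_i,x)$, the box has volume
$t^n$ and $A$ has volume $t^n/(n!\,c_1\cdots c_n)$. So there are
$n!\,c_1\cdots c_n$ of these alcoves, and
\begin{equation}\label{ehr}
\chi(\cW,t)=n!\,c_1\cdots c_n\,\psi(t).
\end{equation}

On the other side, $P_t(\Phi)\setminus\bigcup\cW$ is $W$-invariant, and its
part in the chamber where all $(\sigma_i,x)>0$ is $A\cap\La$. It therefore
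has $|W|\,\psi(t)$ points. Comparing this with (\ref{f}) and (\ref{ehr})
completes the proof.\Qed

The function $\psi$ is the Ehrhart function of the open fundamental alcove,
so (\ref{ehr}) is the Ehrhart form of the theorem. Blass and Sagan reduced
Theorem~\ref{main} to (\ref{ehr}) as in the last paragraph of our proof.
They then expanded a generating function for each type and compared the
result with the known exponents; Suter~\cite{sut} made similar
computations. The theorem was found independently by
Haiman~\cite[\S7.4]{hai}.

The proof closest to ours is that of Athanasiadis~\cite{ath}. Accounts of
his method are given by Kamiya, Takemura and Terao~\cite[\S3]{ktt2} and by
Yoshinaga~\cite[\S3]{yos}, and it also underlies the recent equivariant
work of Uchiumi~\cite{uch}. We have taken the dissection of $\Pi$ from these
sources, and the volume computation is in Bourbaki~\cite[VI.2.4]{bou}. The
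difference lies in showing that $\chi(\cW,t)$ counts the classes avoiding
the mirrors. To obtain this for every $t$ prime to the $c_i$, the earlier
route needs three facts in addition to the M\"obius sum.
\begin{enumerate}
\item Reduction modulo a large prime preserves the intersection lattice.
This settles the case where $t$ is such a prime.
\item The function $\psi$ is a polynomial on each residue class modulo the
least common multiple of the $c_i$.
\item Each residue class prime to that modulus contains infinitely many
values of $t$ already settled, so the two polynomials agree there. For
this one uses Dirichlet's theorem, or else first extends the finite field
method to composite moduli, as is done with elementary divisors
in~\cite{ktt1}.
\end{enumerate}
Lemma~\ref{exist} takes the place of all three. Together with its converse,
it also accounts for the hypothesis of Theorem~\ref{main}: the integers
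prime to the $c_i$ are exactly those $t$ for which a $t$-cube exists.

\end{document}
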